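\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\bap}{\bar{\partial}}
\newcommand{\bj}{\bar{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\,d\mathrm{vol}}

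\begin{document}

\title[The Anomaly Formula for the Singularity Torsion]{A Short Proof of the Anomaly Formula for the Singularity Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's anomaly formula for the second torsion type invariant of a relevant or marginal deformation of a non-degenerate homogeneous polynomial. Apart from textbook facts, the only input is the Feynman--Kac formula. The proof identifies the contact term with the constant term of an explicit Gaussian integral over $\mathbb{C}^n$. In the marginal case this constant term is zero by homogeneity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cecotti and Vafa \cite{CV} observed that the metric $\tr C_i\bar C_{\bj}$ of $tt^*$ geometry has a potential given by a path integral on the torus. For Calabi--Yau manifolds, Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} related this path integral to analytic torsion. The Landau--Ginzburg analogue is due to Fan and Fang \cite{FF}. Given a polynomial $f$ on $\CC^n$, let $\Delta_f$ be the Laplacian of $\bap+df\wedge$, let $\Pi$ be the projection onto its kernel, and let $N$ be the form degree. Their second torsion type invariant is
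$$\log T^2(f)=-(\zeta_f^2)'(0),\qquad \zeta^2_f(s)=\frac{1}{2\Gamma(s)}\int_0^\infty t^{s-1}\Tr(-1)^NN^2(e^{-t\Delta_f}-\Pi)\,dt .$$
Its dependence on $f$ is described by the main theorem of Tang \cite{Tang}, which we reprove here.

\begin{Thm}[Anomaly Formula, Theorem \ref{af}]\label{main}
Suppose that $f=f_0+\sum_iu^i\phi_i$ is a relevant or marginal deformation of a non-degenerate homogeneous polynomial $f_0$ on $\CC^n$. Put
$$K_{i\bj}(t)=\Tr(-1)^N\int_0^t\phi_ie^{-t'\Delta_f}\bar\phi_{\bj}e^{-(t-t')\Delta_f}dt' ,$$
and let $C_i=\Pi\phi_i$ and $\bar C_{\bj}=\Pi\bar\phi_{\bj}$ act on $\ker\Delta_f$. Then
$$\bap_{\bj}\p_i\log T^2(f)=(-1)^n\tr C_i\bar C_{\bj}-(K_{i\bj})_1,$$
where $(\cdot)_a$ is the coefficient of $t^a$ in the expansion as $t\to0^+$. For a marginal deformation, $(K_{i\bj})_1=0$.
\end{Thm}

Relevant and marginal parameters may occur together. We deduce the last assertion from a formula for the contact term $(K_{i\bj})_1$ which holds in all cases.

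\begin{Thm}[Proposition \ref{contact}]\label{main2}
As $t\to0^+$,
$$\frac{K_{i\bj}(t)}{t}=(-1)^n\frac{t^n}{\pi^n}\int_{\CC^n}\phi_i\bar\phi_{\bj}\,e^{-t|\p f|^2}|\det\p^2f|^2\dv+o(1).$$
\end{Thm}

As in \cite{Tang}, and originally in Bismut--Gillet--Soul\'e \cite{BGS}, the anomaly formula is the Mellin transform of a transgression formula. The three long steps of \cite{Tang} are replaced as follows.
\begin{enumerate}
\item The parametrix, its remainder estimates and the Volterra series are replaced by one application of Jensen's inequality (Lemma \ref{est}). It gives the trace class property, smoothness in the parameters, and all small time expansions.
\item The term by term computation of the transgression formula is replaced by four instances of the Leibniz rule (Section \ref{S4}).
\item The recursion for the heat coefficients up to order $2n+3$, with its six contributions to the contact term, is replaced by a second order Taylor expansion of one determinant (Proposition \ref{contact}).
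\end{enumerate}
We use no result of \cite{Tang}, \cite{FF} or \cite{Fan}. The $tt^*$ equations and the isomorphism between $\ker\Delta_f$ and the Jacobi ring are not needed.

The closest recent work is that of Tang and Yan \cite{TY}. On the way to the genus one LG/CY correspondence, they prove an anomaly formula on $\mathbb Z_n$-invariant forms for families of homogeneous polynomials of degree $n$. Their proof already relies on the Brownian bridge. We claim no priority for bringing this tool to the problem, and in the marginal case our small time analysis may overlap with theirs. Their torsion is written in terms of two number operators that come from the circle symmetry of a homogeneous polynomial. Relevant deformations break this symmetry, and the argument below uses only $N$.

Several other ideas are borrowed. Expanding a loop about its mean position goes back to Feynman and Hibbs \cite[Chapter 10]{FH}. The rescaling of $z$ by a power of $t$ appears in \cite{FF,Tang}, and the case $\phi_i=\phi_j=1$ of Theorem \ref{main2} is the index formula of \cite{FF}; see also \cite{DY}. Discarding supercommutators under the supertrace is the ``AB argument'' of \cite{CFIV}. The concentration of harmonic forms in degree $n$ is due to Klimek and Lesniewski \cite{KL} (see also \cite{Fan}); we prove it by Gromov's trick \cite{Gromov}.

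Section \ref{S2} fixes the notation. Section \ref{S3} treats the heat kernel and the harmonic forms, Section \ref{S4} the transgression formula, and Section \ref{S5} the anomaly formula. The heat kernel estimate is proved in Appendix \ref{App}.

\section{Background and Basic Definitions}\label{S2}

\subsection{The supersymmetry algebra}

Fix any constant Hermitian metric on $\CC^n$, and choose linear coordinates in which the forms $dz_\nu,d\bar z_\nu$ are orthonormal. Let $d\mathrm{vol}$ be Lebesgue measure in these coordinates, and let $\Lambda$ be the exterior algebra generated by the $dz_\nu,d\bar z_\nu$. Put $e_\nu=dz_\nu\wedge$ and $\bar e_\nu=d\bar z_\nu\wedge$. We write $\Str=\Tr(-1)^N$ on $L^2(\CC^n,\Lambda)$ and $\str=\tr(-1)^N$ on $\Lambda$. \emph{All brackets are supercommutators.}

For a holomorphic polynomial $f$ with partial derivatives $f_\nu$, $f_{\mu\nu}$, the operators $Q=\bap+df\wedge$, $R=\p+d\bar f\wedge$ and their formal adjoints are
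\begin{equation}\label{charges}
\begin{aligned}
Q&=\textstyle\sum_\nu(\bar e_\nu\p_{\bar z_\nu}+f_\nu e_\nu),&\qquad Q^\dag&=\textstyle\sum_\nu(-\bar e_\nu^\dag\p_{z_\nu}+\overline{f_\nu}\,e_\nu^\dag),\\
R&=\textstyle\sum_\nu(e_\nu\p_{z_\nu}+\overline{f_\nu}\,\bar e_\nu),& R^\dag&=\textstyle\sum_\nu(-e_\nu^\dag\p_{\bar z_\nu}+f_\nu\bar e_\nu^\dag).
\end{aligned}
\end{equation}
The canonical anticommutation relations and $f_{\mu\nu}=f_{\nu\mu}$ give
\begin{equation}\label{susy}
[Q,Q^\dag]=[R,R^\dag]=\Delta_f=-\sum_\nu\p_{z_\nu}\p_{\bar z_\nu}+W_f,
\end{equation}
and all other brackets among the four operators vanish. Hence all four commute with $\Delta_f$. Here
$$W_f=|\p f|^2+L_f,\qquad |\p f|^2=\sum_\nu|f_\nu|^2,\qquad L_f=\sum_{\mu,\nu}\big(f_{\mu\nu}e_\mu\bar e_\nu^\dag+\overline{f_{\mu\nu}}\,\bar e_\mu e_\nu^\dag\big).$$
The operator $L_f$ is the derivation of $\Lambda$ which acts on $1$-forms by the Hermitian matrix
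\begin{equation}\label{ell}
\ell_f=\begin{pmatrix}0&\p^2f\\ \overline{\p^2f}&0\end{pmatrix},\qquad \p^2f=(f_{\mu\nu}).
\end{equation}

\subsection{Deformations}

Call a homogeneous polynomial \emph{non-degenerate} if its only critical point is $0$. Let $f_0$ be non-degenerate of degree $p+1\geq2$, and let
$$f=f_0+\sum_{i=1}^mu^i\phi_i,\qquad \phi_i\text{ a homogeneous polynomial of degree }d_i\leq p+1 .$$
The deformation is \emph{marginal} if all $d_i=p+1$, and \emph{relevant} if all $d_i<p+1$. The parameter $u$ ranges over the open set $M\ni0$ on which the part of $f$ of degree $p+1$ is non-degenerate. This includes the setting of the anomaly formula in \cite{Tang}.

Write $\p_i=\p/\p u^i$, $\bap_{\bj}=\p/\p\bar u^j$ and $\bar\phi_{\bj}=\overline{\phi_j}$. From \eqref{charges} we read off
\begin{equation}\label{var}
\begin{gathered}
\p_iQ=[R,\phi_i],\qquad \p_iQ^\dag=0,\qquad [Q,\phi_i]=[R^\dag,\phi_i]=0,\\
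\bap_{\bj}R=[Q,\bar\phi_{\bj}],\qquad \bap_{\bj}R^\dag=0,\qquad \bap_{\bj}Q^\dag=-[R^\dag,\bar\phi_{\bj}].
\end{gathered}
\end{equation}
By \eqref{susy} it follows that
\begin{equation}\label{varD}
\p_i\Delta_f=[Q^\dag,[R,\phi_i]],\qquad \bap_{\bj}\Delta_f=[R^\dag,[Q,\bar\phi_{\bj}]].
\end{equation}

\begin{Def}
Let $W_\sigma$ be a family of polynomials in $z,\bar z$ of bounded degree, with coefficients smooth in finitely many real parameters $\sigma$, whose values are Hermitian endomorphisms of $\Lambda$ commuting with $N$. The family is \emph{confining} if $W_\sigma(z)\geq c|z|^2-C$ with $c>0$, locally uniformly in $\sigma$.
\end{Def}

\begin{Ex}\label{families}
Put $g=f_0+\sum_i\eps^{p+1-d_i}u^i\phi_i$. The following families are confining:
\begin{enumerate}
\item $W_f+\sum_i(v^i\phi_i+\overline{v^i\phi_i})$, for $(u,v)$ near $M\times\{0\}$ in $M\times\CC^m$;
\item $|\p g|^2+hL_g$, for $(h,\eps,u)\in\RR^2\times M$.
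\end{enumerate}
Indeed, $f$ and $g$ have the same non-degenerate leading part, so $|\p f|^2$ and $|\p g|^2$ are at least $c|z|^{2p}-C$. On the other hand $L_f$ and $L_g$ have degree $p-1$, and $d_i\leq 2p$.
\end{Ex}

\section{Heat Kernel Analysis and Harmonic Forms}\label{S3}

\subsection{The heat kernel}

Let $\cK$ be the space of operators on $L^2(\CC^n,\Lambda)$ whose integral kernels are Schwartz functions, with the Schwartz topology. It embeds continuously in the trace class, and the trace is the integral over the diagonal. A differential operator $P$ with polynomial coefficients acts continuously on $\cK$ from either side, and integration by parts gives
\begin{equation}\label{cyc}
\Str[P,X]=0\qquad(X\in\cK).
\end{equation}

For a function $F$ on $[0,1]$ write $\av F=\int_0^1F(\tau)d\tau$. For a continuous matrix function $A$ on $[0,1]$, let $U[A]$ be the value at $\tau=1$ of the solution of $U'=-AU$, $U(0)=1$. Let $b$ be the Brownian bridge in $\CC^n$, that is, the continuous centered Gaussian process on $[0,1]$ with
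$$\EE\, b_\mu(\tau)\overline{b_\nu(\tau')}=\delta_{\mu\nu}(\min(\tau,\tau')-\tau\tau'),\qquad \EE\, b_\mu(\tau)b_\nu(\tau')=0 .$$
All moments of $\|b\|_\infty$ are finite. The centered loop $\beta=b-\av b$ satisfies
\begin{equation}\label{moments}
\av\beta=0,\qquad \EE\beta(\tau)=0,\qquad \EE\av{\beta_\mu\beta_\nu}=0,\qquad \EE\av{\beta_\mu\bar\beta_\nu}=\Big(\frac16-\frac1{12}\Big)\delta_{\mu\nu}=\frac{\delta_{\mu\nu}}{12}.
\end{equation}

We quote the Feynman--Kac formula for matrix potentials. See \cite{Gun,GP}; the kernel form is obtained by conditioning Brownian motion on its endpoint.

\begin{Thm}[Feynman--Kac Formula]
Let $W:\CC^n\to\End\Lambda$ be continuous, Hermitian and bounded below. Then $H=-\sum_\nu\p_{z_\nu}\p_{\bar z_\nu}+W$ is essentially self-adjoint on $C_c^\infty$, and $e^{-tH}$ has the kernel
\begin{equation}\label{FK}
(\pi t)^{-n}e^{-|z-w|^2/t}\;\EE\,U[tW(\gamma)],\qquad \gamma(\tau)=(1-\tau)w+\tau z+\sqrt t\,b(\tau).
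\end{equation}
\end{Thm}

In the rest of this subsection $W=W_\sigma$ is a confining family, $H_\sigma$ is the corresponding operator, and $E=E(t)=e^{-tH_\sigma}$. The next two statements are proved in Appendix \ref{App}.

\begin{lem}\label{est}
Let $\gamma(\tau)=(1-\tau)w+\tau z+h\eta(\tau)$, where $\eta$ is a continuous path and $h\in\RR$. Every derivative of $U[W_\sigma(\gamma)]$ in $(z,w,h,\sigma)$, of order $\geq0$, is bounded by
$$C(1+|z|+|w|+\|\eta\|_\infty)^k\,e^{-c|\av\gamma|^2}.$$
The constants $C,k,c>0$ are independent of $z,w,\eta$ and locally uniform in $(h,\sigma)$.
\end{lem}

\begin{Thm}\label{kernel}
The operator $E$ is a smooth $\cK$-valued function of $(t,\sigma)$ for $t>0$. For every integer $k\geq0$,
\begin{equation}\label{trace}
\Str(N^kE)=(\pi t)^{-n}\int_{\CC^n}\EE\,\str\big(N^kU[tW_\sigma(z+\sqrt t\beta)]\big)\dv_z .
\end{equation}
\end{Thm}

In particular $E$ is compact and maps $L^2$ to Schwartz forms. So for fixed $\sigma$ there is an orthonormal basis of Schwartz eigenforms $\alpha_a$ of $H_\sigma$, each of pure degree, with eigenvalues $\lambda_a\to\infty$. Write $X_{ab}=(X\alpha_b,\alpha_a)$ and
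$$k_{ab}(t)=\int_0^te^{-t'\lambda_a-(t-t')\lambda_b}dt'.$$
We understand $\int_0^tE(t')XE(t-t')dt'$ weakly, as the operator with matrix $k_{ab}X_{ab}$.

\begin{lem}[Duhamel Formula]\label{duhamel}
Let $\delta$ be a complex linear combination of the first partial derivatives in $\sigma$. Then
$$(\delta E)_{ab}=-k_{ab}\,(\delta W)_{ab},\qquad \delta\Str(N^kE)=-t\Str\big(N^k(\delta W)E\big).$$
\end{lem}

\begin{proof}
Differentiating $e^{-t'H_{\sigma'}}e^{-(t-t')\lambda_b}\alpha_b$ in $t'$ and integrating gives
$$(e^{-tH_{\sigma'}}-e^{-tH_\sigma})\alpha_b=-\int_0^te^{-(t-t')\lambda_b}\,e^{-t'H_{\sigma'}}(W_{\sigma'}-W_\sigma)\alpha_b\,dt'.$$
Form the difference quotient and let $\sigma'\to\sigma$. Dominated convergence applies, since $\alpha_b$ is Schwartz and the semigroups are uniformly bounded on $[0,t]$. This proves the first identity. The second follows because $k_{aa}=te^{-t\lambda_a}$.
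\end{proof}

\subsection{Harmonic forms and the two supertraces}

From now on $\Delta=\Delta_f\geq0$ and $E=E(t)=e^{-t\Delta}$. Let $\Pi$ be the orthogonal projection onto $\cH=\ker\Delta$. We fix $i,j$, abbreviate $\phi=\phi_i$, $\bar\phi=\bar\phi_{\bj}$, and put
$$\Theta(t)=\tfrac12\Str N^2(E-\Pi),\qquad D=\int_0^tE(t')\bar\phi E(t-t')dt',\qquad K(t)=K_{i\bj}(t)=\Str(\phi D).$$

Let $E_v$ be the heat operator of the family in Example \ref{families}(1). By Lemma \ref{duhamel}, $D=-\p_{\bar v^j}E_v|_{v=0}$. Hence $D$ is a smooth $\cK$-valued function of $(t,u)$. The same lemma gives $\p_{v^i}\Str E_v=-t\Str(\phi E_v)$, so
$$\p_{\bar v^j}\p_{v^i}\Str E_v\big|_{v=0}=tK(t).$$
The term added to $W_f$ is scalar, so it factors out of $U$ as an ordinary exponential. Differentiating \eqref{trace} under the integral, as Lemma \ref{est} allows, we obtain
\begin{equation}\label{Kloop}
K(t)=t\,(\pi t)^{-n}\int_{\CC^n}\EE\Big(\av{\phi(\gamma)}\av{\bar\phi(\gamma)}\str U[tW_f(\gamma)]\Big)\dv_z,\qquad\gamma=z+\sqrt t\beta .
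\end{equation}

\begin{prop}\label{harm}
The space $\cH$ consists of $n$-forms, and its dimension is locally constant on $M$. As $t\to\infty$, the function $\Theta$ and each of its derivatives in $u,\bar u$ decay exponentially, locally uniformly in $u$.
\end{prop}

\begin{proof}
Put $\theta=\sum\bar z_\nu e_\nu$ and $\omega=\sum\bar e_\nu e_\nu$. By \eqref{charges},
$$[Q,\theta]=\omega,\qquad[Q,\omega]=0,\qquad [Q^\dag,\omega]=-R,\qquad[\omega,\omega^\dag]=N-n .$$
Thus $[\Delta,\omega]=-[Q,R]=0$, so $\omega$ and $\omega^\dag$ preserve $\cH$. Harmonic forms are Schwartz, hence killed by $Q$ and $Q^\dag$. For $\alpha\in\cH$ we get
$$\|\omega\alpha\|^2=(Q\theta\alpha,\omega\alpha)=(\theta\alpha,Q^\dag\omega\alpha)=0 .$$
So $\omega$ and its adjoint vanish on $\cH$, and $N=n$ there.

On the $\lambda$-eigenspace we have $\lambda\Str1=\Str[Q,Q^\dag]=0$. Therefore $(-1)^n\dim\cH=\Str E(1)$, which is continuous in $u$, and so locally constant.

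It follows that $\Pi$ is locally the Riesz projection of $E(1)$ for a fixed small circle about $1$. Hence $\Pi$ and $S=E(1)-\Pi$ are smooth in operator norm, and locally $\|S\|\leq\rho<1$. For $t\geq2$ write $t=k+r$, with $k\geq1$ an integer and $r\in[1,2]$. Then $E(t)-\Pi=S^kE(r)$, and a derivative of order $l$ of this product has trace norm $O(k^l\rho^{k-l})$.
\end{proof}

\section{The Transgression Formula}\label{S4}

\begin{Thm}[Transgression Formula]\label{trans}
For $t>0$ and $u\in M$,
$$\bap_{\bj}\p_i\Theta(t)=-tK''(t).$$
\end{Thm}

\begin{proof}
Put $X=\phi E$. Use \eqref{cyc} to move the factors standing to the right of $X$ to the front. Since $RN=(N-1)R$, $Q^\dag N=(N+1)Q^\dag$ and $RQ^\dag=-Q^\dag R$, this gives
\begin{align*}
\Str N^2[Q^\dag,[R,X]]&=\Str N^2\big(Q^\dag RX-Q^\dag XR+RXQ^\dag-XRQ^\dag\big)\\
&=\Str\big(N^2-(N-1)^2-(N+1)^2+N^2\big)Q^\dag RX\\
&=-2\Str(Q^\dag RX).
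\end{align*}
By \eqref{varD}, $[Q^\dag,[R,X]]=(\p_i\Delta)E$, and $\Str N^2\Pi$ is locally constant by Proposition \ref{harm}. Lemma \ref{duhamel} therefore yields
\begin{equation}\label{first}
\p_i\Theta=t\Str(Q^\dag R\phi E)=t\Str(\phi\,Q^\dag ER).
\end{equation}

Now put $Y=[Q,D]$. The operators $Q$ and $R^\dag$ preserve the eigenspaces of $\Delta$, so bracketing with them commutes with multiplying matrix entries by $k_{ab}$. Thus \eqref{varD} and Lemma \ref{duhamel} give $\bap_{\bj}E=-[R^\dag,Y]$. Together with \eqref{var},
\begin{equation}\label{second}
\bap_{\bj}(Q^\dag ER)=-[R^\dag,\bar\phi]ER-Q^\dag[R^\dag,Y]R+Q^\dag E[Q,\bar\phi].
\end{equation}
Since $\phi$ commutes with $Q$ and $R^\dag$, the functional $\Str(\phi\,\cdot\,)$ vanishes on $[Q,\cK]$ and $[R^\dag,\cK]$. In particular it vanishes on the four expressions
\begin{align*}
[R^\dag,\bar\phi ER]&=[R^\dag,\bar\phi]ER+\bar\phi E\Delta,\\
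[Q,Q^\dag E\bar\phi]&=\Delta E\bar\phi-Q^\dag E[Q,\bar\phi],\\
[R^\dag,Q^\dag YR]&=-Q^\dag[R^\dag,Y]R+Q^\dag Y\Delta,\\
[Q,Q^\dag D\Delta]&=\Delta D\Delta-Q^\dag Y\Delta,
\end{align*}
which we have expanded by the Leibniz rule and \eqref{susy}. So \eqref{first} and \eqref{second} give
$$\bap_{\bj}\p_i\Theta=t\Str\phi\big(\bar\phi E\Delta-\Delta D\Delta+\Delta E\bar\phi\big).$$
Finally, the definition of $D$ gives $D'=E\bar\phi-D\Delta=\bar\phi E-\Delta D$. Hence
$$D''=-\Delta E\bar\phi-D'\Delta=-\big(\bar\phi E\Delta-\Delta D\Delta+\Delta E\bar\phi\big),$$
and the theorem follows.
\end{proof}

\section{Anomaly Formula}\label{S5}

\subsection{Small time expansions and the singularity torsion}

Substitute
\begin{equation}\label{scale}
t=\eps^{2p},\qquad h=\eps^{p+1},\qquad z=x/\eps\qquad(\eps>0).
\end{equation}
The polynomial $g$ of Example \ref{families} is $g(x)=\eps^{p+1}f(x/\eps)$. Therefore
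$$tW_f(z+\sqrt t\beta)=(|\p g|^2+hL_g)(x+h\beta),\qquad t^{-n}\dv_z=h^{-2n}\dv_x .$$
With $\gamma=x+h\beta$ and $\mathcal U=U[(|\p g|^2+hL_g)(\gamma)]$, formulas \eqref{trace} and \eqref{Kloop} become
\begin{align}
\Str(N^2E)&=h^{-2n}\pi^{-n}\int_{\CC^n}\EE\,\str(N^2\mathcal U)\dv_x,\label{scaledT}\\
K(t)&=t\,\eps^{-d_i-d_j}h^{-2n}\pi^{-n}\int_{\CC^n}\EE\Big(\av{\phi(\gamma)}\av{\bar\phi(\gamma)}\str\mathcal U\Big)\dv_x.\label{scaledK}
\end{align}
In these two integrals, regard $h$ and $\eps$ as independent real variables. Since $\av\gamma=x$, Lemma \ref{est} and Example \ref{families}(2) bound each derivative of the integrands by $C(1+|x|+\|\beta\|_\infty)^ke^{-c|x|^2}$. So \emph{both integrals are smooth functions of $(h,\eps,u)\in\RR^2\times M$, and may be differentiated under $\int\EE$.}

Restoring $h=\eps^{p+1}$, we see that each of $\Theta$ and $K$ is an integer power of $\eps$ times a smooth function of $(\eps,u)\in\RR\times M$. Taylor's theorem now gives the following.

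\begin{prop}\label{expansion}
As $t\to0^+$, the functions $\Theta$ and $K$ have asymptotic expansions in integer powers of $t^{1/(2p)}$, with finitely many negative powers. The expansions are locally uniform in $u$, and may be differentiated termwise in $t,u,\bar u$.
\end{prop}

Suppose that $F(t)$ has such an expansion and decays exponentially at infinity. Its Mellin transform, defined for large $\re s$, continues to $\re s>-1/(2p)$ by the formula
\begin{equation}\label{mellin}
\int_0^\infty t^{s-1}F\,dt=\int_0^1t^{s-1}\Big(F-\sum_{a\leq0}(F)_at^a\Big)dt+\int_1^\infty t^{s-1}F\,dt+\sum_{a\leq0}\frac{(F)_a}{s+a}.
\end{equation}
At $s=0$ it has at most a simple pole, with residue $(F)_0$. By Propositions \ref{harm} and \ref{expansion}, this applies to $\Theta$ and its derivatives in $u,\bar u$, locally uniformly in $u$. Hence
$$\zeta_f^2(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Theta(t)\,dt$$
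is holomorphic near $s=0$ and smooth in $u$, and its continuation commutes with $\bap_{\bj}\p_i$.

\begin{Def}[\cite{FF,Tang}]
The second torsion type invariant is given by $\log T^2(f)=-(\zeta_f^2)'(0)$.
\end{Def}

\subsection{Anomaly formula}

\begin{Thm}[Anomaly Formula]\label{af}
On $M$ we have
$$\bap_{\bj}\p_i\log T^2(f)=(-1)^n\tr C_i\bar C_{\bj}-(K_{i\bj})_1 .$$
If the deformation is marginal, then $(K_{i\bj})_1=0$.
\end{Thm}

The two terms come from the behavior of $K(t)/t$ at infinity and at zero.

\begin{lem}\label{infty}
$\lim_{t\to\infty}K(t)/t=(-1)^n\tr C_i\bar C_{\bj}$.
\end{lem}

\begin{proof}
In the eigenbasis,
$$\frac{K(t)}t=\sum_{a,b}(-1)^{\deg\alpha_a}(\phi)_{ab}(\bar\phi)_{ba}\frac{k_{ab}(t)}t .$$
The factor $k_{ab}/t$ equals $1$ if $\lambda_a=\lambda_b=0$, and tends to $0$ otherwise. For $t\geq1$ it is at most $e^{-\lambda_a}+e^{-\lambda_b}$. Moreover
$$\sum_{a,b}|(\phi)_{ab}|^2(e^{-\lambda_a}+e^{-\lambda_b})=2\Tr\big(|\phi|^2E(1)\big)<\infty,$$
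and likewise for $\bar\phi$. By Cauchy--Schwarz and dominated convergence, the limit is $\Str(\Pi\phi\Pi\bar\phi\Pi)$. This equals $(-1)^n\tr C_i\bar C_{\bj}$ by Proposition \ref{harm}.
\end{proof}

\begin{prop}\label{contact}
As $t\to0^+$ we have $K(t)/t=I(t)+o(1)$, where
$$I(t)=(-1)^n\frac{t^n}{\pi^n}\int_{\CC^n}\phi_i\bar\phi_{\bj}\,e^{-t|\p f|^2}|\det\p^2f|^2\dv .$$
\end{prop}

\begin{proof}
Fix $x$, $\eps$ and $u$. We expand the integrand of \eqref{scaledK} in $h$, for each path $\beta$. Since $L_g$ is the derivation extending $\ell=\ell_g$, the operator $U[hL_g(\gamma)]$ is the automorphism of $\Lambda$ induced by $U[h\ell(\gamma)]$. The automorphism induced by a matrix $A$ has supertrace $\det(1-A)$. Hence
\begin{equation}\label{det}
\str\mathcal U=h^{2n}e^{-\av{|\p g|^2(\gamma)}}\det J,\qquad J=\frac{1-U[h\ell(\gamma)]}h .
\end{equation}

Consider random smooth functions of $h$ whose values at $h=0$ are not random. Write $X\simeq Y$ if $X-Y=h^2\xi+O(h^3)$ for each path, with $\EE\xi=0$. This relation is preserved by smooth maps $\Phi$ of one or several arguments, because
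$$\Phi(X)-\Phi(Y)=h^2\,d\Phi_{X(0)}(\xi)+O(h^3).$$
For a polynomial $F$ in $x,\bar x$, Taylor's formula and \eqref{moments} give
$$\av{F(\gamma)}\simeq F(x)+\frac{h^2}{12}\sum_\nu\p_{x_\nu}\p_{\bar x_\nu}F(x);$$
there is no term linear in $h$ because $\av\beta=0$. The functions $\phi$, $\bar\phi$ and the entries of $\ell$ are harmonic. With $\kappa=\sum_{\mu,\nu}|g_{\mu\nu}(x)|^2$ we therefore have
\begin{equation}\label{boson}
\begin{gathered}
\av{\phi(\gamma)}\simeq\phi(x),\qquad\av{\bar\phi(\gamma)}\simeq\bar\phi(x),\qquad\av{\ell(\gamma)}\simeq\ell(x),\\
e^{-\av{|\p g|^2(\gamma)}}\simeq e^{-|\p g(x)|^2}\Big(1-\frac{h^2\kappa}{12}\Big).
\end{gathered}
\end{equation}

Iterating the differential equation for $U$ gives
$$J=\av{\ell(\gamma)}-h\iint_{\tau>\tau'}\ell(\gamma(\tau))\,\ell(\gamma(\tau'))\,d\tau\,d\tau'+\frac{h^2}6\ell(x)^3+O(h^3).$$
The double integral equals $\frac12\ell(x)^2+h\xi+O(h^2)$, where $\xi$ is real-linear in $\beta$ and so has mean zero. Thus $J\simeq(1-e^{-h\ell(x)})/h$. By \eqref{ell}, the eigenvalues of $\ell(x)$ are $\pm r_1,\dots,\pm r_n$, where the $r_\nu$ are the singular values of $\p^2g(x)$. Since $\prod r_\nu^2=|\det\p^2g(x)|^2$ and $\sum r_\nu^2=\kappa$,
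\begin{equation}\label{fermion}
\det J\simeq\prod_\nu\frac{2-2\cosh(hr_\nu)}{h^2}\simeq(-1)^n|\det\p^2g(x)|^2\Big(1+\frac{h^2\kappa}{12}\Big).
\end{equation}

The two terms $h^2\kappa/12$ in \eqref{boson} and \eqref{fermion} cancel in the product. The integral in \eqref{scaledK} is smooth in $(h,\eps,u)$, and its Taylor coefficients in $h$ can be computed under $\int\EE$. By \eqref{det} it therefore equals
$$(-1)^nh^{2n}\int_{\CC^n}\phi\bar\phi\,e^{-|\p g|^2}|\det\p^2g|^2\dv_x+O(h^{2n+3}),$$
uniformly for $|\eps|\leq1$. Now undo the substitution \eqref{scale}. The main term contributes $I(t)$ to $K(t)/t$. The error contributes $O(\eps^{-d_i-d_j}h^3)=O(h)$, because $d_i+d_j\leq2(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{af}]
By Theorem \ref{trans} and Proposition \ref{harm}, $K''$ decays exponentially. So $K'$ converges exponentially fast to a limit $c$ as $t\to\infty$. Then also $K(t)/t\to c$, and Lemma \ref{infty} gives $c=(-1)^n\tr C_i\bar C_{\bj}$. For large $\re s$, integration by parts yields
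$$\bap_{\bj}\p_i\zeta_f^2(s)=-\frac1{\Gamma(s)}\int_0^\infty t^sK''(t)\,dt=\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\big(K'(t)-c\big)dt .$$
By \eqref{mellin}, the last integral has at most a simple pole at $s=0$, with residue $(K'-c)_0=(K)_1-c$. Since $s/\Gamma(s)=s^2+O(s^3)$, we conclude that
$$\bap_{\bj}\p_i\log T^2(f)=c-(K)_1 .$$

If the deformation is marginal, then $f$, $\phi_i$ and $\phi_j$ are homogeneous of degree $p+1$. Rescaling $z$ gives $I(t)=I(1)\,t^{-(p+1)/p}$. By Proposition \ref{contact},
$$K(t)=I(1)\,t^{-1/p}+o(t),$$
so $(K)_1=0$.
\end{proof}

\begin{Ex}
The contact term can be nonzero for a relevant deformation. Let $f=\frac14z^4+\frac u2z^2$, so that $\phi=\frac12z^2$. Substituting $w=f'(z)$ gives
$$I(t)=-\frac t\pi\int_\CC e^{-t|w|^2}\sum_{z^3+uz=w}\frac{|z|^4}4\dv_w .$$
For large $|w|$ the three roots are the values of one Laurent series at the three cube roots $y$ of $w$, and $z^2=y^2-\frac23u+O(y^{-2})$. By Parseval's identity, the mean of the sum over the circle $|w|=\rho$ is $\frac34\rho^{4/3}+\frac13|u|^2+O(\rho^{-4/3})$. Hence $(K)_1=-\frac13|u|^2$, and
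$$\p_{\bar u}\p_u\log T^2(f)=-\tr C\bar C+\tfrac13|u|^2 .$$
\end{Ex}

\appendix

\section{The Proof of Lemma \ref{est} and Theorem \ref{kernel}}\label{App}

\begin{proof}[Proof of Lemma \ref{est}]
Put $A(\tau)=W_\sigma(\gamma(\tau))$ and $a(\tau)=c|\gamma(\tau)|^2-C$, so that $A\geq a$. Let $U(\tau,\tau')$, for $\tau\geq\tau'$, be the propagator of $U'=-AU$. Every solution of $y'=-Ay$ satisfies $(|y|^2)'\leq-2a|y|^2$. Hence
$$\|U(\tau,\tau')\|\leq\exp\Big(-\int_{\tau'}^\tau a\Big).$$
If $\delta$ is a first partial derivative in $(z,w,h,\sigma)$, variation of constants gives
$$\delta U(\tau,\tau')=-\int_{\tau'}^\tau U(\tau,r)\,\delta A(r)\,U(r,\tau')\,dr .$$
By induction, any derivative of $U[A]=U(1,0)$ is a finite sum of integrals over simplices. Each integrand is a product of derivatives of $A$ and of propagators over intervals which partition $[0,1]$. The derivatives of $A$ are polynomially bounded in $|z|+|w|+\|\eta\|_\infty$. The norms of the propagators have product at most $e^{-\av a}$, and Jensen's inequality gives $\av a\geq c|\av\gamma|^2-C$.
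\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Apply Lemma \ref{est} to the confining family $tW_\sigma$, with $\eta=b$ and $h=\sqrt t$. It shows that \eqref{FK} may be differentiated under $\EE$. It also shows that each derivative of \eqref{FK} in $(t,\sigma,z,w)$ is bounded, locally uniformly in $(t,\sigma)$, by
$$C\,\EE\Big((1+|z|+|w|+\|b\|_\infty)^k\,e^{-|z-w|^2/t-c|\av\gamma|^2}\Big).$$
Since $\av\gamma=\frac12(z+w)+\sqrt t\av b$, we have
$$1+|z|+|w|+\|b\|_\infty\leq C(1+|z-w|)(1+|\av\gamma|)(1+\|b\|_\infty).$$
The exponential absorbs any power of the first two factors, and the third has finite moments. So every derivative of the kernel decays faster than any power of $1+|z|+|w|$, locally uniformly in $(t,\sigma)$. This means that $E$ is smooth with values in $\cK$.

To obtain \eqref{trace}, integrate the kernel over the diagonal $w=z$. By the same bound, Fubini's theorem lets us integrate in $z$ first. For each path we then replace $z$ by $z-\sqrt t\av b$, which turns $z+\sqrt t\,b$ into $z+\sqrt t\beta$.
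\end{proof}

\end{document}
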